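\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pd}{\partial}
\newcommand{\Yss}{Y^{\mathrm{ss}}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\flip}{\operatorname{flip}}

\newtheorem{mthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title{Floer cohomology of Lagrangian quotients of unitary groups}
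\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Floer cohomology of every smooth symplectic reduction of a product of Lagrangian unitary groups by left and right multiplications. Over any field it is the cohomology of an explicit Koszul complex, and outside characteristic $2$ the product is given by Clifford relations.
\end{abstract}

\maketitle

\section{Introduction}

The unitary group is a monotone Lagrangian in the space of square matrices. Its Floer cohomology vanishes, but that of its symplectic reductions often does not. Reductions of products of unitary groups include the monotone toric fibres, flag varieties in products of Grassmannians, $\PSU(n)\subset\C\P^{n^2-1}$, and projective Stiefel manifolds. These have been studied one family at a time, notably in Smith's casebook \cite{Smith}. In this paper we give one formula for the Floer cohomology algebra of all such reductions.

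\subsection{Setup}

Fix positive integers $n_1,\dots,n_r$ and let
\[
G=\U(n_1)\times\dots\times\U(n_r)\ \subset\ Y=\mathrm{Mat}_{n_1}(\C)\oplus\dots\oplus\mathrm{Mat}_{n_r}(\C),
\]
where the $j$th summand carries $n_j$ times the standard symplectic form. The group $\pi_2(Y,G)$ is free on the classes $\beta_j$ of the discs $\mathrm{diag}(z,1,\dots,1)$ in the separate summands. These have area $\pi n_j$ and Maslov index $2n_j$, so $G$ is monotone.

The group $\Gamma=G\times G$ acts on $Y$ by $(g,g')w=gwg'^{-1}$, with a moment map that vanishes on $G$. Let $K\subset\Gamma$ be a closed subgroup and $\mu$ the induced moment map. \emph{Our only assumption is that $K$ acts freely on $\mu^{-1}(0)$.} We study
\[
L=G/K\ \subset\ X=\mu^{-1}(0)/K.
\]
It is monotone, orientable and relatively spin (Section~\ref{sscReduced}). Fix a field $\K$, and make $L$ into a brane $L^\flat$ by choosing a relative spin structure and a flat $\K$-line bundle. Write $HF^*=HF^*(L^\flat,L^\flat;\Lambda)$, where $\Lambda=\K[T^{\pm1}]$ and the degree of $T$ is the minimal Maslov number $N_L$.

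Call $j$ \emph{active} if the divisor $\{\det w_j=0\}$ contains a semistable point. In this case $\beta_j$ descends to $\pi_2(X,L)$, and we put
\begin{equation}\label{eqt}
t_j=\pm\rho_j\,T^{2n_j/N_L},
\end{equation}
where $\rho_j$ is the holonomy around its boundary. The signs are determined by the relative spin structure, once orientation conventions are fixed. Changing that structure by $\epsilon\in H^2(X,L;\Z/2)$ multiplies $t_j$ by $(-1)^{\langle\epsilon,\beta_j\rangle}$, and every combination of signs occurs. If $j$ is not active we put $t_j=0$.

\subsection{Main results}

Let $V_j$ and $V_j'$ be the $n_j$-dimensional representations through which $K$ acts on the left and right of the $j$th summand, and let $R_K=H^*(BK;\K)$. Define $\cD_K$ to be the Koszul complex over $R_K\otimes\Lambda$ with generators $x_{j,i}$ of degree $2i-1$, for $1\le i\le n_j$, and differential
\begin{equation}\label{eqd}
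dx_{j,i}=f_{j,i}:=c_i(V_j)-c_i(V_j')-\delta_{i,n_j}t_j.
\end{equation}
When $2$ is invertible we make $\cD_K$ into a differential graded algebra by imposing, in place of the exterior relations, the Clifford relations
\begin{equation}\label{eqCl}
x_{j,i}\,x_{k,l}+x_{k,l}\,x_{j,i}=\delta_{j,k}\,t_j\,c_{i+l-n_j-1}(V_j').
\end{equation}
Here $c_0=1$, and Chern classes of negative index vanish.

\begin{mthm}[Section~\ref{secDescent}]\label{thmMain}
For every $K$ and $L^\flat$ as above the following hold.
\begin{enumerate}[label=(\roman*)]
\item Over any field, $HF^*$ is an algebra over $R_K\otimes\Lambda$, and there is an isomorphism of graded $R_K\otimes\Lambda$-modules
\[
HF^*\cong H^*(\cD_K)
\]
sending $1$ to $1$. In particular, if the $f_{j,i}$ form a regular sequence then $HF^*\cong(R_K\otimes\Lambda)/(f_{j,i})$ as algebras.
\item If $\Char\K\ne2$ then the isomorphism can be chosen to be one of algebras.
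\end{enumerate}
\end{mthm}

The computation for flag varieties in \cite[Theorem 1]{Smith} is the case where $r=1$ and $K$ is a block diagonal subgroup acting on the left. Its proof uses the fact that $H^*(L)$ is generated by ambient classes of degree less than $N_L$. In Theorem~\ref{thmMain} there is no such condition, and $L$ need not be homogeneous. The case where all $n_j=1$ is the description of toric fibres by Cho--Oh \cite{ChoOh} and Cho \cite{Cho}.

If $K$ acts on one side and we set $t_j=0$, the formula becomes the classical description of $H^*(G/K)$ as a Tor algebra. This is due additively to Gugenheim--May \cite{GM} and multiplicatively, with $2$ inverted, to Franz \cite{FranzHom}. As in that setting, the product formula can fail in characteristic $2$ (Remark~\ref{rmkTwo}). There we determine the product only to the extent stated in (i).

We obtain a complete criterion for vanishing. Let $\chi_{j,a}$ and $\chi'_{j,a}$ be the weights of $V_j$ and $V_j'$ for a maximal torus $S\subset K$.

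\begin{mthm}[Section~\ref{sscNarrow}]\label{thmNarrow}
We have $HF^*\neq0$ if and only if there is an additive map $\zeta$ from the character lattice of $S$ to $\overline{\K}$ such that, for every $j$,
\[
\prod_a\big(z+\zeta(\chi_{j,a})\big)-\prod_a\big(z+\zeta(\chi'_{j,a})\big)=t_j|_{T=1}\quad\text{in }\overline{\K}[z].
\]
\end{mthm}

Next consider the manifold of projective $k$-frames in $\C^n$, with $n\geq2$, which lies in $\C\P^{kn-1}\times\Gr(n-k,n)$. For $k=n$ it is $\PSU(n)$. Let $q$ be the largest power of $\Char\K$ dividing $n$, with $q=1$ in characteristic $0$. Following work of Iriyeh \cite{Iriyeh}, Evans--Lekili \cite{EL2} and Zapolsky, it is shown in \cite[Theorem 6]{Smith} that this Lagrangian is wide (that is, $HF^*\cong H^*(L)\otimes\Lambda$ additively) if $k\le q$, and narrow ($HF^*=0$) otherwise. We find the algebra.

\begin{mthm}[Section~\ref{sscStiefel}]\label{thmStiefel}
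Suppose $\Char\K\neq2$ and $k\le q$, and write $t=t_1=\pm T$. Then $HF^*$ is the algebra over $\Lambda[y]/(y^n+t)$, where $\deg y=2$, with generators $u_1,\dots,u_{k-1}$ of degrees $\deg u_a=2(n-a)-1$ and relations
\[
u_au_b+u_bu_a=\delta_{a+b,\,q-1}\,(n/q)\,t\,y^{n-q}.
\]
It is graded commutative if and only if $k=1$ or $2k\le q$.
\end{mthm}

Section~\ref{secDiscs} describes the holomorphic discs by lifting them to $Y$. This approach goes back to \cite{ChoOh} and Woodward \cite{Woodward} in the toric case. General comparisons of disc counts under reduction are given by Lau--Leung--Li \cite{LLL} and Kim \cite{Kim}. Section~\ref{secModel} expresses the Floer differential and product through explicit chains in $G$ and $G\times G$, in the spirit of Fukaya's use of chains of loops \cite{Fukaya}. The rest is topology: Section~\ref{secTori} treats tori and Section~\ref{secDescent} general $K$. Section~\ref{secExamples} contains worked examples.

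\section{Reduction and holomorphic discs}\label{secDiscs}

\subsection{The reduced space}\label{sscReduced}

Let $\theta(g,g')=\prod_j(\det g_j/\det g_j')^{n_j}$. The semistable locus $\Yss$ consists of the points where some $K$-semi-invariant polynomial, of weight a positive power of $\theta$, is non-zero. By the Kempf--Ness theorem in the form given in \cite{King}, and our freeness assumption, $\Yss=K_\C\,\mu^{-1}(0)$ is an algebraic principal $K_\C$-bundle over $X$. Moreover $X$ is projective over the affine variety $X_0=\operatorname{Spec}\C[Y]^K$. If $X$ is non-compact we use almost complex structures which are standard at infinity, and the maximum principle on $X_0$ confines holomorphic curves.

Freeness is a strong condition on $K$. The next proof adapts the fixed point method of Reichstein--Youssin \cite{RY}.

\begin{prop}\label{propTorsion}
$K$ is connected and $H^*(K;\Z)$ is torsion-free.
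\end{prop}

\begin{proof}
We show that each finite abelian subgroup $A=\prod_{i=1}^m\Z/a_i$ of $K$ fixes a point of the projective variety $K/S=K_\C/B$, where $B$ is a Borel subgroup. Then $A$ is conjugate into $S$. This suffices, because every component of $K$ contains an element of finite order, and a compact connected group whose elementary abelian subgroups lie in tori has torsion-free cohomology \cite{Borel}.

Let $A$ act on $\F=\C((s_1))\cdots((s_m))$, with its $i$th factor multiplying $s_i$ by $a_i$th roots of unity. The fixed field $\F_0$ is again an iterated Laurent series field. By Galois descent, the fixed points of the diagonal action on $Y\otimes\F$ are Zariski dense. Choose one, $w$, in $\Yss(\F)$. After multiplying by a power of $s_m^{a_m}$ we may assume that $w$ vanishes at $s_m=0$.

The image $x$ of $w$ in $X$ is Galois-invariant, so lies in $X(\F_0)$. Since $X\to X_0$ is proper we can specialise $x$ to $s_m=0$. This lands in the projective fibre over the origin, so we can go on to specialise the other variables and reach a complex point. Lift this point to $\Yss$ and apply Hensel's lemma $m$ times to get a lift $w_0\in\Yss(\F_0)$ of $x$. Then $w=kw_0$ for a unique $k\in K_\C(\F)$. By uniqueness, $k$ is fixed when $A$ acts simultaneously on $\F$ and by left multiplication. The specialisation of $kB$ to a complex point is therefore fixed by $A$.
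\end{proof}

It follows from \cite[Proposition 3.2]{Smith} and its proof that $L$ is monotone, and that $\pi_2(X,L)\cong\pi_2(\Yss,G)$ compatibly with Maslov indices. The bundle $TL$ is stably associated to the $K$-bundle $G\to L$, which extends over $X$. Hence $L$ is orientable and relatively spin.

The polynomial $F=\prod_j(\det w_j)^{n_j}$ has weight $\theta$. So $Y\setminus\Yss$ consists of the inactive divisors $\{\det w_j=0\}$ and a subvariety of complex codimension at least $2$. By general position,
\begin{equation}\label{eqpi2}
\pi_2(X,L)\cong\bigoplus_{j\text{ active}}\Z\beta_j.
\end{equation}
The active divisors descend to $X\setminus L$ and define classes in $H^2(X,L;\Z)$ dual to this basis.

\subsection{Blaschke--Potapov products}

Let $\P_j=\C\P^{n_j-1}$, and let $\Pi_\ell$ be orthogonal projection onto $\ell\in\P_j$, placed in the $j$th summand of $Y$. Put
\[
\gamma_j(z,\ell)=I+(z-1)\Pi_\ell.
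\]
A \emph{basic disc} of type $j$ is a map $z\mapsto\gamma_j(\varphi(z),\ell)$, where $\varphi$ is an automorphism of the unit disc $D$ fixing $1$.

For $m=\sum m_j\beta_j$, let $B_m$ be the space of holomorphic discs $b$ in $(Y,G)$ of class $m$ with $b(1)=I$. Discs on a homogeneous Lagrangian are regular \cite[Lemma 3.2]{EL1}, so $B_m$ is a manifold of dimension $\ind m=2\sum n_jm_j$. We orient it using the right-invariant framing of $G$. The factorisation below is due to Potapov \cite{Potapov}.

\begin{lem}\label{lemFactor}
$B_{\beta_j}$ consists of the basic discs of type $j$. Pointwise multiplication $\prod_jB_{\beta_j}^{m_j}\to B_m$ is surjective, and away from sets of measure zero it is an orientation-preserving covering of degree $\prod_jm_j!$.
\end{lem}

\begin{proof}
Suppose $\det b_j(a)=0$. Choose $\varphi$ vanishing at $a$ and $\ell$ orthogonal to the image of $b_j(a)$. Then $\gamma_j(\varphi,\ell)^{-1}b$ is holomorphic and lies in $B_{m-\beta_j}$. A disc whose determinants have no zeros is constant, by reflection. This gives the first two claims by induction. If the zeros of the determinants are simple and distinct then $\ell$ is unique at each step, so factorisations correspond to orderings of the zeros of each $\det b_j$.

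For the orientations, let $\mathcal O$ be the algebra of holomorphic maps $D\to Y$. Right multiplication by $b$ maps the trivial bundle pair $(Y,\mathfrak g)$ to $(b^*TY,b^*TG)$. On the boundary it is the framing, and its cokernel is the complex vector space $\mathcal O/\mathcal Ob$. So $\dot b\mapsto[\dot b]$ identifies $T_bB_m$ with $\mathcal O/\mathcal Ob$, and the framing induces the complex orientation. If $b=b'b''$ then $\dot b=\dot b'b''+b'\dot b''$, and there is an exact sequence
\[
0\to\mathcal O/\mathcal Ob'\xrightarrow{\ \cdot b''\ }\mathcal O/\mathcal Ob\to\mathcal O/\mathcal Ob''\to0.
\]
The derivative of multiplication is thus block triangular, with diagonal blocks the identity and left multiplication by $b'$. These are complex linear, and they are invertible when the zeros are distinct.
\end{proof}

\begin{lem}\label{lemLift}
\begin{enumerate}[label=(\roman*)]
\item Every holomorphic disc in $(X,L)$ lifts to $(\Yss,G)$, uniquely up to $K$. These discs are regular, and evaluation at a boundary point is a submersion to $L$.
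\item If a holomorphic disc $u$ in $(Y,G)$ leaves $\Yss$, then its projection extends to a holomorphic disc in $(X,L)$ of smaller Maslov index.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Trivialise the pullback of $\Yss\to X$ holomorphically over $D$. The reduction to $K$ along $\pd D$ is given by a loop in $K_\C$. Such a loop is the product of one that extends holomorphically over $D$ and one in $K$, uniquely up to a constant in $K$ \cite[Theorem 8.1.1]{PS}. This gives the lift; compare \cite[Section 3]{Kim}. Regularity and submersivity hold in $(Y,G)$ by homogeneity, and they pass to quotient bundle pairs.

(ii) There are finitely many points at which $u$ is unstable, and the projection extends over them because $X\to X_0$ is proper. Let $v$ be a lift of the extension, so that $u=kv$ away from these points, with $k$ valued in $K_\C$. At each of them some semi-invariant $F'$, of weight $\theta^N$ with $N>0$, is non-zero on $v$. So $\theta(k)^N=F'(u)/F'(v)$ has a zero there. Hence $F(u)=\theta(k)F(v)$ has more zeros than $F(v)$, and the Maslov index is twice the number of zeros.
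\end{proof}

Our relative spin structure pulls back to one on $G\subset\Yss$. This differs from the framing by a class $\epsilon\in H^2(\Yss,G;\Z/2)$, which changes orientations in class $m$ by $(-1)^{\langle\epsilon,m\rangle}$ \cite[Proposition 8.1.16]{FOOO}. By \eqref{eqpi2}, discs of class $m$ therefore count in the Floer theory of $L^\flat$ with the orientation above and weight $\prod t_j^{m_j}$, with $t_j$ of the form \eqref{eqt}.

\section{A chain model for the Floer algebra}\label{secModel}

\subsection{Twisted chains}

We write $C_*(M)$ for the semialgebraic chains on a compact semialgebraic set \cite[Section 3]{HLTV}. These are integer combinations of oriented semialgebraic submanifolds, identified when they define the same current. They are functorial and compute singular homology, and their cross product is strictly associative and graded commutative. A $k$-chain supported in dimension less than $k$ is zero.

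We use only sets and maps defined over a fixed countable real closed subfield of $\R$ containing our data. Then $C_k(M)$ is countable. It is also free, being an increasing union of finitely generated free groups, each a summand of the next.

Let $\cR$ be a polynomial ring, over some ground ring, on finitely many generators of positive even degree. Let $\cR_+$ be the ideal they generate. If a compact group $H$ acts on $M$ then the algebra $C_*(H)$ acts on $C_*(M)$. Give $k$-chains degree $-k$. For $\tau\in C_*(H)\otimes\cR_+$ of degree $1$, with $\pd\tau=\tau^2=0$, put
\[
C_\tau(M)=(C_*(M)\otimes\cR,\ \pd+\tau).
\]
Let $C^*_\tau(M)$ be its $\cR$-linear dual. We take transposes without signs, as for integration of forms. Two facts will be used repeatedly.

\begin{itemize}
\item[(E)] If $\eta$ has degree $0$, commutes with $\tau$ and $\tau'$, and satisfies $\pd\eta=\tau-\tau'$, then $e^\eta$ (when defined over the ground ring) is an isomorphism $C_\tau(M)\to C_{\tau'}(M)$.
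\item[(P)] Consider complexes of $\cR$-modules whose underlying modules have the form $C\otimes\cR$ with $C$ bounded. A chain map between them which is a homotopy equivalence modulo $\cR_+$ is a homotopy equivalence.
\end{itemize}
For (P), note that if $h$ contracts the cone modulo $\cR_+$ then $dh+hd$ is unipotent, so $h(dh+hd)^{-1}$ is a contraction.

\subsection{The chains swept by discs}\label{sscChains}

In this subsection $\Gamma$ may be the product of $G$ with any compact connected group, and we identify $G$ with the first factor. Let $\Sigma\subset S^1\times S^1$ be the triangle $0\le\arg z_1\le\arg z_2\le2\pi$. Define
\[
e_j=(\gamma_j)_*[S^1\times\P_j]\in C_{2n_j-1}(\Gamma),
\]
and let $\nu_j\in C_{2n_j}(\Gamma\times\Gamma)$ be the image of $[\Sigma\times\P_j]$ under
\[
(z_1,z_2,\ell)\mapsto(\gamma_j(z_1,\ell),\gamma_j(z_2,\ell)).
\]
The orientation of $\P_j$ will be chosen in Lemma~\ref{lemForms}. Put $\tau=\sum t_je_j$ and $\nu=\sum t_j\nu_j$. With $\Delta$ the diagonal, and subscripts on $\tau$ denoting factors, we have
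\begin{equation}\label{eqnu}
\pd\tau=0,\qquad\pd\nu=\Delta_*\tau-\tau_1-\tau_2.
\end{equation}

Suppose a chain $c$ is supported in a connected subgroup $H$, and a chain $c'$ is the image of an $H$-manifold under a map which is equivariant for conjugation. Then $c$ and $c'$ graded commute, as we see by reparametrising using $gg'=(gg'g^{-1})g$. It follows that $e_j$ is central, so $\tau^2=0$, and that $\nu_j$ commutes with all chains in the diagonal. Distinct $\nu_j$ lie in commuting subgroups.

The map $\varphi\mapsto(\varphi(i),\varphi(-1))$ identifies the automorphisms of $(D,1)$ with the interior of $\Sigma$. Writing $\mathrm{ev}(b)=(b(i),b(-1))$, Lemma~\ref{lemFactor} therefore gives
\begin{equation}\label{eqexp}
\mathrm{ev}_*[B_m]=\prod_j(\pm\nu_j)^{m_j}/m_j!,
\end{equation}
with signs independent of $m$. In particular $e^\nu$ has integer coefficients.

For a $\Gamma$-manifold $P$ we now get, by (E), a chain map
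\[
\nabla=e^\nu\Delta_*:C_\tau(P)\to C_{\tau_1+\tau_2}(P\times P).
\]
By (P), the cross product is a homotopy equivalence from $C_\tau(P)^{\otimes2}$ to the target. So $\nabla$ induces a product on $C^*_\tau(P)$, well defined up to homotopy.

If a closed subgroup $H\subset\Gamma$ acts freely on $P$ then $\tau$ and $\nabla$ descend to $P/H$: lift a chain piecewise, apply the operation, and project. Changing the lift only reparametrises the copies of $\P_j$ by unitary maps. The descended operations commute with the surjection $C_*(P)\to C_*(P/H)$, so they satisfy the same identities. When $\cR=\K[T]$ and the $t_j$ are as in the introduction, we denote the ring $H(C^*_\tau(P/H))$ by $h^*(P/H)$.

\subsection{Comparison with the pearl complex}

\begin{prop}\label{propPearl}
There is an isomorphism of algebras $HF^*\cong h^*(L)[T^{-1}]$.
\end{prop}

\begin{proof}
Given a chain $c$ in $L$, consider the holomorphic discs $u$ in $(X,L)$ with $u(1)\in c$, counted with their weights. We claim that:
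\begin{enumerate}[label=(\alph*)]
\item all of them, including the constants, sweep out $\nabla c$ under $u\mapsto(u(i),u(-1))$;
\item the non-constant ones, modulo the automorphisms fixing $\pm1$, sweep out $\tau c$ under $u\mapsto u(-1)$.
\end{enumerate}

By Lemma~\ref{lemLift}(i) these discs are the projections of the discs $bw$ contained in $\Yss$, where $b\in B_m$ and $w$ lies in a lift of $c$. We may drop the condition of lying in $\Yss$. Indeed, by Lemma~\ref{lemLift}(ii) the extra discs have the same boundary values in $L$ as discs whose index is smaller by at least $2$, so they sweep sets of too small a dimension to contribute. Claim (a) now follows from \eqref{eqexp}, once its signs are absorbed into the $t_j$.

For (b), Lemma~\ref{lemFactor} shows that $b(-1)$ lies in a product of $\sum m_j$ sets of the form $\gamma_j(S^1\times\P_j)$. This has dimension at most $\ind m-\sum m_j$, whereas $B_m/\R$ has dimension $\ind m-1$. So only basic discs contribute, and they give $\pm t_je_j$. The spaces of discs with two marked points are oriented as boundary faces of those with three, so by \eqref{eqnu} the sign is positive.

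The rest is the continuation argument of Biran--Cornea \cite{BC}, with one end replaced by a chain. Let $\cP$ be the homological pearl complex over $\K[T]$ for generic data. Its dual computes $HF^*$ after inverting $T$. Choose vector fields $v_s$ on $L$ and almost complex structures $J_s$ on $X$, for $s\ge0$. We take them to be generic for $s>0$ and equal to the data of $\cP$ for large $s$, with $J_0$ the integrable structure. Define $\Psi(c)$ by counting rigid flow lines of $v_s$ which start on $c$, converge to a critical point, and are interrupted at finitely many times $s>0$ by non-constant $J_s$-holomorphic discs.

There are countably many chains, so the data can be generic for all of them. Transversality, compactness and gluing at times $s>0$ are as for continuation maps. At $s=0$, discs and their matching conditions are transverse by Lemma~\ref{lemLift}(i). Sphere bubbles, and disc bubbles off the trajectory, do not occur in families of dimension at most $1$, since deleting one lowers the expected dimension by at least $2$.

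In a one-dimensional family, the collision of two discs cancels against the breaking of one disc. The other ends occur when the starting point reaches $\pd c$, when the first disc reaches $s=0$, or when the flow line breaks. By (b) this gives
\[
\Psi(\pd c+\tau c)=d_\cP\Psi(c).
\]
Modulo $T$, $\Psi$ is the usual equivalence with the Morse complex. So it is a homotopy equivalence by (P).

For the product, count pairs of such trajectories, with independent data, whose pair of starting points lies on a chain in $L\times L$. This gives a chain map $\Psi_2:C_{\tau_1+\tau_2}(L\times L)\to\cP'\otimes\cP''$ which restricts to $\Psi'\otimes\Psi''$ on cross products. Now count Y-shaped trajectories which start on $c$ and fork at some time $s_0>0$, at a possibly constant disc. The data on the two legs interpolate from those of $\Psi_2$, at $s_0=0$, to those of the pearl coproduct $\nabla_\cP$, for large $s_0$. The ends with $s_0\to0$ give $\Psi_2\nabla c$ by (a), and those with $s_0\to\infty$ give $\nabla_\cP\Psi c$. The remaining ends are those already listed, so the count is a homotopy between these two maps. Finally, $\Psi$, $\Psi'$ and $\Psi''$ commute up to homotopy with continuation maps, by the usual interpolation of data. Dualising proves the result.
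\end{proof}

\begin{rmk}
Some conventions replace the Floer product by its graded opposite, which negates the right-hand side of \eqref{eqCl}. This is undone by multiplying $H^{2i}(BK)$ and $x_{j,i}$ by $(-1)^i$, and $t_j$ by $(-1)^{n_j}$. So it only affects the signs in \eqref{eqt}.
\end{rmk}

\section{Torus quotients}\label{secTori}

\subsection{The Cartan model}

If $\Char\K=2$, put $\Bbbk=\Z$ and $\Sigma'=\Sigma$. Otherwise put $\Bbbk=\Z[\frac12]$ and $\Sigma'=\frac12(\Sigma+\flip_*\Sigma)$, where $\flip$ exchanges the factors. In both cases $\pd\Sigma'=\pd\Sigma$. In the second case $\Sigma'$ has signed area zero.

Let $S\subset\Gamma$ be a torus with a basis of cocharacters $\lambda_a$. Write $R_S$ for the polynomial ring on the dual basis $y_a$, in degree $2$. Adjoin these variables to the coefficients and put
\[
\kappa=-\sum_ay_a[\lambda_a],\qquad\nu_S=-\sum_ay_a(\lambda_a\times\lambda_a)_*\Sigma',
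\]
where $[\lambda]=\lambda_*[S^1]$. Chains on a torus graded commute, and each term of $\nu_S$ squares to zero for dimension reasons. So $e^{\nu_S}$ is defined over $\Bbbk$. Applying (E) twice, we see that $e^{\nu_S}e^\nu\Delta_*$ induces a product on $C^*_{\tau+\kappa}(P)$. When $\tau=0$ this is a version of the singular Cartan model \cite{FranzTori}.

\begin{lem}\label{lemCartan}
If $S$ acts freely on $P$ then pullback $C^*_\tau(P/S)\to C^*_{\tau+\kappa}(P)$ induces a ring isomorphism on cohomology. Here the $y_a$ are adjoined only in the target.
\end{lem}

\begin{proof}
Projection to $P/S$ kills any chain swept by a positive-dimensional chain in $S$, and likewise for $P\times P$. So pullback is a chain map and respects products. By filtering we may assume $\tau=0$. Triangulate $P/S$. Mayer--Vietoris and homotopy invariance reduce us to $P=S$. In that case $C_*(S)$ is equivalent to the exterior algebra on the $[\lambda_a]$, and $C^*_\kappa(S)$ to the Koszul resolution of the ground ring.
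\end{proof}

\begin{lem}\label{lemBasis}
If $\kappa'$ is defined using another basis then $\kappa-\kappa'=\pd\eta$, where $\eta$ is an integer combination of terms $y_a\phi_*\Sigma'$ for homomorphisms $\phi:S^1\times S^1\to S$. Hence $e^\eta$ identifies the two complexes. If both bases extend bases of a subtorus $S_0$, we can arrange that the image of $\eta$ under $R_S\to R_{S_0}$ is supported in $S_0$.
\end{lem}

\begin{proof}
The coefficient of $y_a$ in $\kappa-\kappa'$ is a combination of circles whose cocharacters sum to zero. It is therefore a combination of the cycles $[\lambda+\lambda']-[\lambda]-[\lambda']$, each of which has the form $\pd\phi_*\Sigma'$. In the last situation, the coefficients of the variables of $S_0$ involve only circles in $S_0$.
\end{proof}

\subsection{Equivariant forms}

Return to $\Gamma=G\times G$, and let $\bS$ be a maximal torus of $\Gamma$, with any basis. For the rest of this section the $t_j$ are indeterminates of degree $2n_j$, and
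\[
\cR=\Bbbk[y_a,t_j],\qquad\cK=C^*_{\tau+\kappa}(G).
\]
Let $\cD$ be the complex over $\cR$ defined by \eqref{eqd}, with the product \eqref{eqCl} if $\frac12\in\Bbbk$. Chern classes now mean elementary symmetric functions of weights.

Let $\cK_\R$ be the version of $\cK$ with ground ring $\R$. Integration embeds the invariant forms
\[
\cF=\Omega^*(G)^{\bS}\otimes\cR
\]
in $\cK_\R$, and this is a homotopy equivalence by (P). The differential on $\cF$ is $d_\kappa+\sum t_je_j^*$, where $d_\kappa=d_{\mathrm{dR}}-\sum y_a\iota_{\lambda_a}$ is Cartan's differential. When $\frac12\in\Bbbk$, the chains $\phi_*\Sigma'$ act by zero on invariant forms, since they have signed area zero. The product is then represented on $\cF$ by
\[
a\star b=\Delta^*(e^\nu)^*(a\times b).
\]

\begin{lem}\label{lemAssoc}
The product $\star$ is unital, and is associative up to $\cR$-linear homotopy.
\end{lem}

\begin{proof}
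Both projections of $\nu_j$ vanish for dimension reasons, so $1$ is a unit. By the commutation rule of Section~\ref{sscChains}, the two triple products are dual to the triple diagonal followed by $e^A$ and by $e^B$, where
\[
A=\nu_{12}+(\Delta\times1)_*\nu,\qquad B=\nu_{23}+(1\times\Delta)_*\nu.
\]
The four terms correspond to the faces of the simplex $0\le\arg z_1\le\arg z_2\le\arg z_3\le2\pi$. Hence $A-B=\pd\psi$, where $\psi$ is built from this simplex as $\nu$ is from $\Sigma$. Each of $A$, $B$ and $\psi$ graded commutes with the $\tau_i$ and with chains in the triple diagonal, and so with $\pd A=\pd B$. Thus $\Xi=\int_0^1e^{sA}\psi\,e^{(1-s)B}\,ds$ satisfies
\[
\pd\Xi-(\pd A)\Xi=\int_0^1e^{sA}(A-B)e^{(1-s)B}\,ds=e^A-e^B,
\]
which gives the homotopy.
\end{proof}

We regard $\Gamma$-equivariant forms as elements of $\cF$ by restricting to $\bS$. This restriction is injective.

\begin{lem}\label{lemForms}
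There are $\Gamma$-equivariant forms $\xi_{j,i}$ which satisfy $d\xi_{j,i}=f_{j,i}$ in $\cF$, and which satisfy \eqref{eqCl} for $\star$ up to exact terms. Modulo $\cR_+$ they represent exterior generators of $H^*(G;\Z)$.
\end{lem}

\begin{proof}
We will pull $\xi_{j,i}$ back from the $j$th factor of $G$. For dimension reasons the chains $e_k$ and $\nu_k$ with $k\ne j$ then play no role, and $\star$ is the wedge product on forms from distinct factors. So we may assume $G=\U(n)$ and drop the index $j$.

Restriction to the point $I$ and its stabiliser identifies $H^*_\Gamma(G;\R)$ with $H^*(B\U(n);\R)$. Both $c_i(V)$ and $c_i(V')$ restrict to $c_i$, so there is an equivariant form $\xi_i$ with
\[
d_\kappa\xi_i=c_i(V)-c_i(V').
\]
Its leading term transgresses to $c_i$, and so represents the standard integral generator of degree $2i-1$, up to sign.

Write $y_a$ and $y_a'$ for the weights of $V$ and $V'$, and $\pd_a=\pd/\pd y_a$. On the torus $\U(1)^n\subset G$, the one-form part of $\xi_i$ is $\sum_ag_a(y,y')\vartheta_a$, where the $\vartheta_a$ are the normalised angular forms. The defining equation gives $-\sum_a(y_a-y_a')g_a=c_i(y)-c_i(y')$, so
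\[
g_a(y,y)=-\pd_ac_i.
\]

For the conjugation action of $\U(1)^n$ the form $\xi_i$ is equivariantly closed and $\gamma$ is equivariant. The fixed locus in $S^1\times\P$ consists of $n$ circles, which map to the coordinate circles of $\U(1)^n$. Orient $\P$ so that the equivariant Euler class at its $a$th fixed point is $\epsilon_a=\prod_{b\ne a}(y_b-y_a)$. The chain $\nu_1-\flip_*\nu_1$ is the image of $S^1\times S^1\times\P$, so the Atiyah--Bott--Berline--Vergne localisation formula gives
\begin{equation}\label{eqloc}
\int_{e}\xi_n=-\sum_a\frac{\pd_ac_n}{\epsilon_a},\qquad
\int_{\nu_1-\flip_*\nu_1}\xi_i\times\xi_l=\sum_a\frac{\pd_ac_i\,\pd_ac_l}{\epsilon_a}.
\end{equation}
To evaluate these, let $p(z)=\prod_a(z+y_a)$ and $p_a(z)=p(z)/(z+y_a)=\sum_i(\pd_ac_i)z^{n-i}$. Then $\epsilon_a=p_a(-y_a)$, and Lagrange interpolation in $z'$ gives
\[
\sum_a\frac{p_a(z)p_a(z')}{\epsilon_a}=\frac{p(z)-p(z')}{z-z'}.
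\]
Comparing coefficients, the second expression in \eqref{eqloc} is $c_{i+l-n-1}$. Taking $(i,l)=(n,1)$ shows that the first is $-1$. For degree reasons $e^*\xi_i=0$ when $i<n$, and $e^*\xi_n$ is the constant $\int_e\xi_n$. Hence $d\xi_i=f_i$.

Again for degree reasons, $\xi_i\star\xi_l$ has no $t^2$ term. Thus
\[
\xi_i\star\xi_l+\xi_l\star\xi_i=t\alpha,\qquad\alpha=\Delta^*(\nu_1-\flip_*\nu_1)^*(\xi_i\times\xi_l).
\]
The left-hand side is closed by the Leibniz rule and unitality, so $d_\kappa\alpha=0$. By \eqref{eqloc}, the equivariant form $\alpha$ restricts to $c_{i+l-n-1}$ at $I$. Therefore $\alpha-c_{i+l-n-1}(V')=d_\kappa\alpha'$ for some $\alpha'$. This has degree at most $2n-3$, so $e^*\alpha'=0$ and $d_\kappa\alpha'=d\alpha'$.
\end{proof}

\subsection{The integral statement}

An element $\sigma\in\Gamma$ normalising $\bS$ acts on $G$ and on $\cR$. It preserves $\tau$, and carries $\kappa$ to the element defined by another basis. Composing with an isomorphism from Lemma~\ref{lemBasis}, we get a semilinear automorphism of $\cK$. We let $\sigma$ act on $\cD$ through the coefficients.

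The point of working with $\bS$ is that the $f_{j,i}$ now form a regular sequence with torsion-free quotient. This lets us test homotopies over $\R$. The multiplicative part of the argument is modelled on the theory of products on regular quotient ring spectra \cite{JW}.

\begin{prop}\label{propUniversal}
There is an $\cR$-linear homotopy equivalence $\Theta:\cD\to\cK$ preserving the class of $1$. If $\frac12\in\Bbbk$ then, up to homotopy, $\Theta$ is multiplicative and commutes with each $\sigma$.
\end{prop}

\begin{proof}
To compute $H(\cK)$ additively we may use the standard basis, by Lemma~\ref{lemBasis}. Set the $t_j$ and the variables of the left-hand torus to zero. By Lemma~\ref{lemCartan}, what remains computes the cohomology of the full flag variety of $G$, which is free and even. The spectral sequence of the corresponding filtration thus degenerates. So $H(\cK)$ is even and injects into $H(\cK_\R)$, which is also even.

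By Lemma~\ref{lemForms} we can therefore write $f_{j,i}\cdot1=d\tilde\xi_{j,i}$ in $\cK$, and $\tilde\xi_{j,i}-\xi_{j,i}$ is exact in $\cK_\R$. As a complex, $\cD$ is the tensor product of the complexes $\cR\oplus\cR x_{j,i}$. Map each to $\cK$ by $1\mapsto1$ and $x_{j,i}\mapsto\tilde\xi_{j,i}$, and define $\Theta$ by multiplying in a fixed order with a fixed bracketing. Modulo $\cR_+$ it induces the isomorphism from the exterior algebra to $H^*(G;\Bbbk)$. By (P) it is a homotopy equivalence.

The $f_{j,i}$ form a regular sequence, since the elementary symmetric functions do. So $\cD$, and hence $\cK$, maps quasi-isomorphically to $\cN=\cR/(f_{j,i})$. The complex $\cD^{\otimes k}$ is semifree, and its differential vanishes after tensoring with $\cN$. It follows that two chain maps $\cD^{\otimes k}\to\cK$, both linear or both $\sigma$-semilinear, are homotopic exactly when their composites to $\cN$ agree. Since $\cN$ is torsion-free, the remaining claims can be checked over $\R$.

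Assume $\frac12\in\Bbbk$. Over $\R$, the map $\Theta$ is homotopic to the map $\cD\to\cF$ sending ordered monomials to the corresponding $\star$-products of the $\xi_{j,i}$. These products are $\Gamma$-equivariant forms, and the isomorphisms of Lemma~\ref{lemBasis} act as the identity on $\cF$. So this map commutes with $\sigma$.

For multiplicativity it is enough, by the criterion above, to show that the induced map $\cD\otimes_\cR\cN\to H(\cF\otimes_\cR\cN)$ is multiplicative. The target is an associative unital algebra by Lemma~\ref{lemAssoc}. By Lemma~\ref{lemForms} the $\xi_{j,i}$ define classes in it which satisfy \eqref{eqCl}. They therefore determine a homomorphism from the Clifford algebra $\cD\otimes_\cR\cN$, and this agrees with our map on ordered monomials.
\end{proof}

\section{Passing from the torus to $K$}\label{secDescent}

We now prove Theorem~\ref{thmMain}. Reduction to a maximal torus is a classical device \cite{Baum}; for the role of Weyl invariants when $2$ is invertible, compare \cite{HS}.

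Let $S\subset K$ be a maximal torus and $W$ the Weyl group, and work over $\K$. Proposition~\ref{propTorsion} has the following standard consequences \cite{Borel, Demazure}. The ring $R_S=H^*(BS;\K)$ is free over $R_K$, on homogeneous elements $b_1=1,b_2,\dots$ which restrict to a basis of $H^*(K/S;\K)$. For each simple root $\alpha$, the divided difference $\mathsf d_\alpha=(1-s_\alpha)/\alpha$ is defined integrally and gives an $R_K$-linear operator on $R_S$. The composite $\mathsf d$ of these operators along a reduced word for the longest element maps $R_S$ to $R_K$, and $\mathsf d(u)=1$ for some $u\in R_S$.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Proposition~\ref{propPearl} it suffices to compare $h^*(L)$ with $M$, the cohomology of the version of $\cD_K$ over $R_K[T]$.

Choose $\bS\supset S$, with a basis extending one for $S$. Tensor Proposition~\ref{propUniversal} along the map $\cR\to R_S[T]$ which gives the $t_j$ their actual values. Together with Lemma~\ref{lemCartan} this gives
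\begin{equation}\label{eqS}
h^*(G/S)\cong R_S\otimes_{R_K}M
\end{equation}
as $R_S[T]$-modules, and as algebras if $\Char\K\neq2$.

Let $\pi:G/S\to L$ be the projection. Take a highly connected Stiefel manifold $E$ on which $K$ acts freely through a unitary group, and include that group as an extra factor of $\Gamma$. For $H=S$ or $K$ we get ring maps
\[
h^*(G/H)\to h^*((G\times E)/H)\leftarrow h^*(E/H)=H^*(E/H;\K)[T].
\]
In any given range of degrees we can arrange that the first is an isomorphism and that the last ring is $R_H[T]$. The resulting maps $R_H\to h^*(G/H)$ are compatible with $\pi^*$, and modulo $T$ they give the characteristic classes. For $H=S$ the map is $f\mapsto f\cdot1$, because the maps of Cartan models are $R_S$-linear. Hence $R_K\cdot1$ lies in the image of $\pi^*$.

Now consider the chain map $(a_m)\mapsto\sum b_m\pi^*a_m$, from a sum of shifted copies of $C^*_\tau(L)$ to the Cartan model of $G/S$. Modulo $T$ it is a quasi-isomorphism by the Leray--Hirsch theorem, so it is a quasi-isomorphism. Thus $\pi^*$ embeds $h^*(L)$ as an $R_K[T]$-subalgebra, and
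\begin{equation}\label{eqLH}
R_S\otimes_{R_K}h^*(L)\cong h^*(G/S)\cong R_S\otimes_{R_K}M.
\end{equation}

Finitely generated graded $R_K[T]$-modules satisfy the Krull--Schmidt theorem. Record the multiplicities of the shifts of each indecomposable by a Laurent polynomial. Tensoring with $R_S$ multiplies these by the Poincar\'e polynomial of $K/S$, which can be cancelled. So $h^*(L)\cong M$ as modules. Both are $\K\cdot1$ in degree $0$, so after rescaling the isomorphism preserves $1$. This proves (i).

For (ii) we show that \eqref{eqS} carries $\pi^*h^*(L)$ into the subalgebra $1\otimes M$. By \eqref{eqLH} the two have the same finite dimension in each degree, so they then coincide.

Let $k\in K$ normalise $S$. The centraliser of $S$ in $\Gamma$ is connected and has $\bS$ and $k\bS k^{-1}$ as maximal tori. So it contains an element $z$ such that $\sigma=zk$ normalises $\bS$. A path from $z$ to the identity in the centraliser gives a chain homotopy, so $z$ acts trivially on $h^*(G/S)$. Hence $\sigma$ fixes the image of $\pi^*$ pointwise. By the last part of Lemma~\ref{lemBasis}, we can choose the action of $\sigma$ on $\cK$ so that it induces its action on $h^*(G/S)$. Proposition~\ref{propUniversal} then shows that every $v$ in the image of $\pi^*$ is $W$-invariant in $R_S\otimes_{R_K}M$.

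Since $\mathsf d_\alpha s_\alpha=-\mathsf d_\alpha$ and $2$ is invertible, we get $\mathsf d_\alpha v=0$. The twisted Leibniz rule gives $\mathsf d_\alpha(fv)=\mathsf d_\alpha(f)v$ for all $f\in R_S$. Therefore $v=\mathsf d(u)v=\mathsf d(uv)$, and this lies in $1\otimes M$.
\end{proof}

\section{Applications}\label{secExamples}

\subsection{Narrowness}\label{sscNarrow}

\begin{proof}[Proof of Theorem~\ref{thmNarrow}]
A Koszul complex is acyclic exactly when its defining elements generate the unit ideal. The $f_{j,i}$ are homogeneous and $R_S$ is free over $R_K$, so we may test this in $R_S$ with $T=1$. By the Nullstellensatz the ideal is proper exactly when the $f_{j,i}$ have a common zero $\zeta$ over $\overline\K$. The equation in the theorem is $\sum_if_{j,i}(\zeta)z^{n_j-i}=0$.
\end{proof}

\subsection{Worked example I: flag varieties and a blow-up}

Let $K=\prod_a\U(k_a)$ act on the left of $\U(n)$, where $\sum k_a=n$, with standard representations $E_a$. The $f_i$ form a regular sequence, so over any field $HF^*$ is generated by the Chern classes of the $E_a$ subject to $\prod_ac(E_a)=1\pm T$. This is the algebra of \cite[Theorem 1]{Smith}, with one sign for each relative spin structure.

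For a two-sided example take $G=\U(n)\times\U(2)$ with $n\ge3$. Let $K=(\U(1)\times\U(n-1))\times\U(1)^2$ act block diagonally on the left, and let its first circle also act on the right of $\U(2)$ through $\mathrm{diag}(z,1)$. On $\mu^{-1}(0)$ the first row of $w_1$ has squared norm at least $1-2/n$, so the action is free. The Lagrangian is the bundle $\P(\mathcal O\oplus\mathcal O(1))$ over $\C\P^{n-1}$, which is the blow-up of $\C\P^n$ at a point. Over any field we get
\[
HF^*\cong\Lambda[a,b]\big/\big((-a)^n+t_1,\ b(a-b)-t_2\big).
\]

\subsection{Worked example II: $\U(n)\subset\Gr(n,2n)$}

Let $K=\U(n)$ act diagonally on the left of $\U(n)^2$. This Lagrangian was studied by Nohara--Ueda \cite{NU} and Evans--Lekili \cite{EL2}. The elements $u_i=x_{1,i}-x_{2,i}$ satisfy $du_i=\delta_{i,n}(t_2-t_1)$, whilst the $dx_{1,i}$ are polynomial generators of $R_K\otimes\Lambda$. So $L^\flat$ is narrow unless $t_1=t_2$, when it is wide. In the latter case, if $\Char\K\ne2$ then $HF^*$ is the non-degenerate Clifford algebra over $\Lambda$ with relations
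\[
u_iu_l+u_lu_i=2t_1\delta_{i+l,n+1}.
\]

\subsection{Worked example III: projective Stiefel manifolds}\label{sscStiefel}

\begin{proof}[Proof of Theorem~\ref{thmStiefel}]
Here $K=\U(1)\times\U(n-k)$ acts on the left of $\U(n)$. The circle scales the first $k$ rows, with weight $-y$ say, and we write $Q$ for the standard representation of $\U(n-k)$. Change generators by
\[
x(z)=\sum_{i=1}^nx_iz^{n-i}=\sum_{a=0}^{n-1}u_a(z-y)^a.
\]
Then \eqref{eqd} and \eqref{eqCl} become
\begin{gather*}
dx(z)=(z-y)^k\sum_ic_i(Q)z^{n-k-i}-z^n-t,\\
x(z)x(z')+x(z')x(z)=t\,\frac{z^n-z'^n}{z-z'}.
\end{gather*}
The $du_a$ with $a\ge k$, together with $y$, are polynomial generators of $R_K$. So $\cD_K$ is quasi-isomorphic to the subalgebra generated over $\Lambda[y]$ by $u_0,\dots,u_{k-1}$, in which
\[
du_a=-\binom nay^{n-a}-\delta_{a,0}\,t,\qquad u_au_b+u_bu_a=\binom n{a+b+1}t\,y^{n-a-b-1}.
\]
For $0<m<2q$ the coefficient $\binom nm$ vanishes in $\K$ unless $m=q$, when it equals $n/q\neq0$. So if $k\le q$ then $u_1,\dots,u_{k-1}$ are cocycles, their ordered monomials form a basis of the cohomology over $\Lambda[y]/(y^n+t)$, and the relations are as stated. Some anticommutator is non-zero exactly when $2\le q-1\le2k-2$.
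\end{proof}

If $k>q$ then $du_0$ and $du_q$ generate the unit ideal. The formulas for the differential hold in every characteristic, so we also recover \cite[Theorem 6]{Smith}.

\begin{rmk}\label{rmkTwo}
Take $k=n=2$ and $\Char\K=2$, so that $L$ is $\R\P^3\subset\C\P^3$. The algebra $\cD_K$ has an evident integral form, in which $x_1^2=0$. But $L$ is wide with $N_L=4$, so the degree $1$ class in $HF^*$ has non-zero square, as it does classically. Thus Theorem~\ref{thmMain}(ii) does not extend as stated to characteristic $2$.
\end{rmk}

\subsection{Worked example IV: neither wide nor narrow}

Let $2\le m<n$ and $G=\U(m)\times\U(n)$. Let $K=\U(1)\times\U(m-1)\times\U(n-1)$ act on the left, with the circle scaling the first row of both matrices. We obtain the simply connected homogeneous Lagrangian
\[
L=(S^{2m-1}\times S^{2n-1})/\U(1)\ \subset\ \C\P^{m+n-1}\times\C\P^{m-1}\times\C\P^{n-1}.
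\]
It has $N_L=2g$, where $g=\gcd(m,n)$, and its Betti numbers sum to $2m$. Eliminating variables as above leaves the Koszul complex of $y^m+t_1$ and $y^n+t_2$ over $\Lambda[y]$. Choose the relative spin structure with $t_1=-T^{m/g}$ and $t_2=-T^{n/g}$. The two polynomials then have greatest common divisor $y^g-T$, so $HF^*$ has rank $2g$.

If $m$ does not divide $n$, this brane is therefore neither wide nor narrow, over every field. The dichotomy proposed by Biran--Cornea \cite{BC2} was already known to fail in general; see the construction in \cite{Hicks}, which is credited there to Abouzaid and Auroux.

\end{document}
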